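\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\newcommand{\cG}{\mathcal G}
\newcommand{\tG}{\tilde G}
\newcommand{\tcG}{\tilde{\mathcal G}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{\bf The primitive ideals of\\ the positive part of $U_q(\widehat{\mathfrak{sl}}_2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

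\begin{abstract}
For a quantum group of finite type, the primitive ideals of the positive part form a union of tori indexed by the Weyl group. We solve the corresponding classification problem for the positive part $U^+_q$ of $U_q(\widehat{\mathfrak{sl}}_2)$, with $q$ not a root of unity. The nonzero primitive ideals are in bijection with the triples $(w,\psi,a)$, where $w$ is in the affine Weyl group, $\psi$ is a rational function of an explicit kind, and $a$ is a scalar that is nonzero exactly when $\ell(w)+\deg\psi$ is odd. The corresponding quotient is Noetherian, with Gelfand--Kirillov dimension $2\lfloor(\ell(w)+\deg\psi)/2\rfloor$. Our main tool is Terwilliger's alternating central extension. We show that every unfaithful irreducible $U^+_q$-module extends to this algebra in such a way that almost all the alternating generators act as zero. We also show that $U^+_q$ is a Jacobson ring, and that the Dixmier--Moeglin equivalence holds at every prime ideal except zero.
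\end{abstract}

\section{Introduction}

Let $\mathfrak g$ be a symmetrizable Kac--Moody algebra, and consider the positive part of $U_q(\mathfrak g)$, with $q$ not a root of unity. A basic problem is to classify its primitive ideals, that is, the annihilators of its irreducible modules. For $\mathfrak g$ of finite dimension this was done by Gorelik \cite{gorelik}, building on work of Joseph \cite{joseph}; see also \cite{yakimov}. The answer is a union of tori, one for each element of the Weyl group. In that setting the algebra is Noetherian and has polynomial growth. To our knowledge the problem has remained open for every $\mathfrak g$ of infinite dimension. Here we solve it for $\mathfrak g=\widehat{\mathfrak{sl}}_2$, whose positive part we denote by $U=U^+_q$.
\medskip

\noindent The closest earlier results are of two kinds. The first concerns ideals of finite codimension. Ito and Terwilliger \cite{IT} classified the finite-dimensional irreducible $U$-modules on which neither generator is nilpotent; see also \cite{BT,CP}. The second concerns the enveloping algebra of a loop algebra. Biswal and Sierra \cite{BS} showed that its proper quotients have polynomial growth. Petukhov and Sierra \cite{PS} found a chain of ideals such that every nonzero ideal contains a member of the chain.
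\medskip

\noindent Our method comes from \cite{central}. The algebra $U$ contains four sequences of elements, called alternating, whose generating functions obey quadratic reduction rules. These rules survive when all four generating functions are multiplied by a central series $z(t)$. Terwilliger showed that the resulting central extension $\cU$ is isomorphic to $U\otimes\F[z_1,z_2,\ldots]$, and that $z(t)$ can be recovered from a quadratic expression in the generating functions at $q^{-1}t$ and $qt$. Thus a given $U$-module extends to $\cU$ in many ways. We show that for an unfaithful irreducible module, one can choose $z(t)$ so that the four generating functions become polynomials. We find this $z(t)$ from the quadratic expressions at $q^{-1}t$ and $qt$. The choice reduces our problem to a family of Noetherian quotients of $\cU$.
\medskip

\noindent Here is the result. Let the ground field $\F$ be algebraically closed and uncountable. Call $\psi\in\F(t)$ {\it dominant} whenever
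\begin{align}\label{eq:dom}
\psi(t)=r(t)\,\frac{D(q^{-2}t)}{D(t)}
\end{align}
for some polynomials $r,D$ with constant term $1$. Write $\deg\psi=\deg r$. Let $\mathsf W$ be the Weyl group of $\widehat{\mathfrak{sl}}_2$, which is the infinite dihedral group, and let $\ell$ be its length function. In Theorem \ref{thm:main} we show that the nonzero primitive ideals of $U$ are in bijection with the triples $(w,\psi,a)$ such that
\begin{align*}
w\in\mathsf W,\qquad \psi \text{ is dominant},\qquad a\in\F,\qquad
a\neq0\iff \ell(w)+\deg\psi\text{ is odd}.
\end{align*}
We obtain each ideal from an explicit tensor product, and we compute the Gelfand--Kirillov dimension of the quotient. The triples with $\psi=1$ follow the pattern seen in finite type. The others have no counterpart there. In Theorem \ref{thm:DM} we show that a nonzero prime ideal is primitive if and only if it is rational, if and only if it is locally closed. The zero ideal is primitive and is not locally closed.
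\medskip

\noindent Several techniques below are borrowed. Making a generating matrix polynomial by a scalar factor goes back to Tarasov \cite{tarasov} for finite-dimensional modules, and the matrix form of $\cU$ is due to Baseilhac \cite{bas}. Working with the zeros of one generating function is Sklyanin's separation of variables \cite{sklyanin}, which we use in the spirit of \cite{DFO}. Our quotients of $\cU$ are close relatives of the truncated shifted quantum affine algebras of \cite{FT}. Condition \eqref{eq:dom} appears in Hernandez's classification \cite{hernandez} of the finite-dimensional irreducible modules for shifted quantum affine algebras.
\medskip

\noindent Sections 2, 3 contain background on $U$ and $\cU$. In Section 4 we show that each nonzero ideal of $U$ meets a certain commutative subalgebra, and in Section 5 we use this to find $z(t)$. Sections 6, 7 treat the weight modules and prime ideals for the quotients of $\cU$. In Section 8 we construct modules, and in Section 9 we prove the main theorems. Section 10 lists some problems. Section 11 is an appendix with a calculation.

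\section{The algebras $U$ and $\cU$}

Throughout, $\F$ is an uncountable algebraically closed field, and $0\neq q\in\F$ is not a root of unity. Write $\N=\{0,1,2,\ldots\}$. Ideals are two-sided unless we say otherwise. A polynomial or power series in $t$ is {\it normalized} whenever its constant term is $1$.

\begin{definition}
The algebra $U$ has generators $A,B$ and relations
\begin{align*}
A^3B-[3]A^2BA+[3]ABA^2-BA^3&=0,\\
B^3A-[3]B^2AB+[3]BAB^2-AB^3&=0,
\end{align*}
where $[3]=q^2+1+q^{-2}$. Let $\sigma$ (resp.\ $\tau$) be the automorphism (resp.\ antiautomorphism) of $U$ that exchanges $A$ and $B$.
\end{definition}

\noindent By \cite{rosso} there is an embedding of $U$ into the $q$-shuffle algebra on letters $x,y$ such that $A\mapsto x$ and $B\mapsto y$. The {\it alternating elements} \cite{alt} are the elements of $U$ that correspond to the words
\begin{align*}
W_{-k}=x(yx)^k,\qquad W_{k+1}=y(xy)^k,\qquad G_k=(yx)^k,\qquad \tG_k=(xy)^k
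\end{align*}
for $k\in\N$. There are two of each positive length. We call the one that begins with $x$ the {\it first}, and the other the {\it second}. In length $0$ both terms refer to $1$. The four {\it alternating series} are
\begin{align*}
W^-(t)&=\sum_{k\in\N} W_{-k}t^k,& W^+(t)&=\sum_{k\in\N} W_{k+1}t^k,\\
G(t)&=\sum_{k\in\N} G_kt^k,& \tG(t)&=\sum_{k\in\N} \tG_kt^k.
\end{align*}
Both $\sigma$ and $\tau$ exchange $W^-$ and $W^+$. The map $\sigma$ exchanges $G$ and $\tG$, while $\tau$ fixes them. For series $X,Y$ write
\begin{align*}
\{X,Y\}=\frac{X(s)Y(t)-X(t)Y(s)}{s-t}.
\end{align*}

\begin{lemma}\label{lem:rules}
{\rm (See \cite[Sections 2, 13]{central}.)} The coefficients of each alternating series commute. Moreover
\begin{align}
G(s)W^-(t)&=W^-(t)G(s)+(1-q^2)s\{W^-,G\},\label{R1}\\
\tG(s)W^-(t)&=W^-(t)\tG(s)+(1-q^{-2})s\{W^-,\tG\},\label{R2}\\
W^+(s)G(t)&=G(t)W^+(s)+(q^2-1)t\{G,W^+\},\label{R3}\\
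W^+(s)\tG(t)&=\tG(t)W^+(s)+(q^{-2}-1)t\{\tG,W^+\},\label{R4}\\
W^+(s)W^-(t)&=W^-(t)W^+(s)+(1-q^{-2})\{G,\tG\},\label{R5}\\
\tG(s)G(t)&=G(t)\tG(s)+(q^2-1)st\{W^-,W^+\},\label{R6}\\
1&=G(q^{-1}t)\tG(qt)-qtW^-(q^{-1}t)W^+(qt).\label{R7}
\end{align}
\end{lemma}

\begin{lemma}\label{lem:move}
For $r\in U$ and an alternating series $X$ we have $X(t)r\in\sum_Y U[t^{-1}]Y(t)$, where $Y$ ranges over the alternating series.
\end{lemma}
\begin{proof}
For $r=A$, set $t=0$ in \eqref{R1}, \eqref{R2}, \eqref{R5} and note that $A$ commutes with $W^-$. For $r=B$, apply $\sigma$. These elements generate $U$.
\end{proof}

\noindent The {\it alternating central extension} $\cU$ is given by generators and relations in \cite[Definition 3.1]{central}. It has one generator for each alternating element of positive length. We use calligraphic letters for these generators and their series. They satisfy Lemma \ref{lem:rules} except for \eqref{R7}. Let $Z^\vee(t)$ denote the right-hand side of \eqref{R7}, formed in $\cU$.

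\begin{theorem}\label{thm:ter}
{\rm (See \cite[Section 5]{central}.)} Let $z(t)=1+\sum_{k\geq1}z_kt^k$, where the $z_k$ are commuting indeterminates. There is an algebra isomorphism $\cU\to U\otimes\F[z_1,z_2,\ldots]$ that sends $\mathcal X(t)\mapsto X(t)\otimes z(t)$ for each alternating series $X$. It sends $Z^\vee(t)\mapsto 1\otimes z(q^{-1}t)z(qt)$.
\end{theorem}

\begin{definition}
Let $R$ be an algebra over a field $\K\supseteq\F$, and let $\pi:U\to R$ be a homomorphism. By Theorem \ref{thm:ter}, each normalized $z(t)\in\K[[t]]$ gives a homomorphism $\cU\to R$ that sends $\mathcal X(t)\mapsto z(t)\pi(X(t))$. We call it a {\it lift} of $\pi$ over $\K$. For $N\in\N$ let $\cU_N$ be the quotient of $\cU$ by the generators of length greater than $N$. A lift is {\it truncated} whenever it factors through some $\cU_N$.
\end{definition}

\noindent Since $q^k+q^{-k}\neq0$ for $k\geq1$, a normalized series $z(t)$ is determined by $z(q^{-1}t)z(qt)$, and the latter can be any normalized series.

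\begin{lemma}\label{lem:UN}
The following hold for $N\in\N$.
\begin{enumerate}
\item[\rm (i)] The algebra $\cU_N\otimes\K$ is Noetherian for each field $\K\supseteq\F$.
\item[\rm (ii)] The generators of length $N$ are central in $\cU_N$ if $N$ is odd, and normal if $N$ is even.
\item[\rm (iii)] In $\cU_N$ the series $Z^\vee(t)$ has degree at most $N$. Its coefficient of $t^N$ is a nonzero multiple of the product of the two generators of length $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $X_k,Y_k$ be the coefficients of $X,Y$. The coefficient of $s^it^j$ in $\{X,Y\}$ is $\sum_{l\leq\min(i,j)}(X_{i+j+1-l}Y_l-X_lY_{i+j+1-l})$. So by \eqref{R1}--\eqref{R6}, two generators of lengths $\lambda\leq\mu$ commute up to a power of $q$, modulo products of two factors that have lengths $\lambda-k$ and $\mu+k$ with $0<k\leq\lambda$. Filter $\cU_N$ by giving a generator of length $\lambda$ the degree $\lambda(2N-\lambda)$. This function is strictly concave. Hence the associated graded algebra is a quotient of a skew polynomial ring in $2N$ variables.

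\noindent (ii) By Theorem \ref{thm:ter}, $\cU$ is generated by $\cW_0,\cW_1$ and central elements. Set $t=0$ in \eqref{R1}, \eqref{R2}, \eqref{R5} and $s=0$ in \eqref{R3}--\eqref{R5}. This shows that a generator of length $N$ commutes with $\cW_0,\cW_1$ if $N$ is odd, and does so up to factors $q^{\pm2}$ if $N$ is even.

\noindent (iii) By the definition of $Z^\vee(t)$.
\end{proof}

\section{The root vectors}

Let $H$ be the commutative subalgebra of $U$ generated by the $\tG_k$. Define series $f(t)=\sum f_rt^r$, $e(t)=\sum e_rt^r$, $h(t)=\sum h_rt^r$ by
\begin{align*}
W^-(t)=f(qt)\tG(t),\qquad W^+(t)=\tG(t)e(qt),\qquad h(t)=\tG(q^{-1}t)^{-1}\tG(qt)^{-1}.
\end{align*}
Thus $f_0=A$ and $e_0=B$, and $\tau$ exchanges $e$ and $f$. Up to scalars, the coefficients are the root vectors of Damiani \cite{damiani}; see \cite{alt}. The results of this section are known in other normalizations \cite{damiani,enriquez}. We give proofs in order to fix the constants.

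For a word $\omega=\omega^1\cdots\omega^m$ in the letters $e,f$, define a linear map
\begin{align*}
\la\omega,\,\cdot\,\ra:H[w_1,\ldots,w_m]\to U,\qquad
w_1^{r_1}\cdots w_m^{r_m}\,c\mapsto\omega^1_{r_1}\cdots\omega^m_{r_m}\,c\qquad(c\in H).
\end{align*}
We apply it to power series coefficientwise. Put $\alpha(t)=(1-q^{-1}t)/(1-qt)$.

\begin{lemma}\label{lem:cur}
For $\Phi\in H[w]$, for symmetric $\Psi\in H[w_1,w_2]$, and for $r,s\in\N$,
\begin{gather}
\tG(t)\la f,\Phi\ra=\la f,\alpha(wt)\Phi\ra\tG(t),\qquad
\tG(t)\la e,\Phi\ra=\la e,\alpha(wt)^{-1}\Phi\ra\tG(t),\label{C1}\\
\la ff,(qw_1-q^{-1}w_2)\Psi\ra=0,\qquad \la ee,(qw_2-q^{-1}w_1)\Psi\ra=0,\label{C2}\\
e_rf_s-q^2f_se_r=(q-q^{-1})h_{r+s+1},\label{C3}\\
W^-(t)=\tG(t)f(q^{-1}t),\qquad W^+(t)=e(q^{-1}t)\tG(t),\label{C4}\\
G(t)=\bigl(h(qt)+q^2tf(qt)e(q^{-1}t)\bigr)\tG(t).\label{C5}
\end{gather}
\end{lemma}

\noindent The proof is in the Appendix.
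\medskip

\noindent Let $F_m$ (resp.\ $E_m$) be the span of the products of $m$ elements $f_r$ (resp.\ $e_r$). Put $U_{m,n}=F_mHE_n$. Let $\Lambda_m$ be the algebra of symmetric polynomials in $m$ variables. Define
\begin{align*}
\zeta(u,w)=\frac{q^{-1}u-qw}{u-w},\qquad
S(\Phi)=\sum_{\rm permutations}\Phi\prod_{i<j}\zeta(w_i,w_j).
\end{align*}

\begin{lemma}\label{lem:tri}
There is a linear bijection $F_m\to\Lambda_m$ that sends $\la f^m,\Phi\ra\mapsto S(\Phi)$ for $\Phi\in\F[w_1,\ldots,w_m]$. The same holds for $E_m$, with $\zeta(w_j,w_i)$ in place of $\zeta(w_i,w_j)$. The $\tG_k$ $(k\geq1)$ are algebraically independent, and multiplication gives a bijection $\bigoplus_{m,n}F_m\otimes H\otimes E_n\to U$.
\end{lemma}
\begin{proof}
By \eqref{C1}, \eqref{C3} the spaces $U_{m,n}$ span $U$. For $r<s$, the relation \eqref{C2} expresses $f_rf_s$ through $f_sf_r$ and products whose indices are closer together. So $F_m$ is spanned by the products $f_{\lambda_1}\cdots f_{\lambda_m}$ with $\lambda_1\geq\cdots\geq\lambda_m$, and similarly for $E_m$. Give $A,B$ the degrees $(1,0)$, $(0,1)$. By \cite[Section 9]{central}, $U$ has the Hilbert series of a polynomial ring with one generator in each of the degrees $(r+1,r)$, $(r+1,r+1)$, $(r,r+1)$ for $r\in\N$. These are the degrees of $f_r$, $\tG_{r+1}$, $e_r$, so our ordered products form a basis for $U$.

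The map $S$ vanishes on the relations \eqref{C2}. It sends the ordered monomials to nonzero multiples of the Hall--Littlewood polynomials with parameter $q^2$, and these form a basis for $\Lambda_m$ \cite[Chapter III]{mac}. For $E_m$, apply $\tau$.
\end{proof}

\noindent We identify $U_{m,n}$ with the commutative domain $\Lambda_m\otimes H\otimes\Lambda_n$, using variables $w_i$ for $\Lambda_m$ and $v_j$ for $\Lambda_n$. For a Laurent series in $u^{-1}$, let $\Res$ denote the coefficient of $u^{-1}$.

\begin{lemma}\label{lem:ann}
For $m\geq1$ and $\phi\in F_m$, the element $e_r\phi-q^{2m}\phi e_r$ lies in $U_{m-1,0}$ and equals
\begin{align*}
(q-q^{-1})q^{2m-2}\Res\frac{u^r\,\phi(w_1,\ldots,w_{m-1},u)\,h(u^{-1})}{\prod_{i<m}\zeta(w_i,u)}.
\end{align*}
\end{lemma}
\begin{proof}
Write $\phi=\la f^m,\Phi\ra$ and move $e_r$ to the right using \eqref{C3}. The extra term at the $j$th letter removes that letter, sets $w_j=u$, and inserts $(q-q^{-1})q^{2j-2}\Res u^rh(u^{-1})$. By \eqref{C1}, moving $h(u^{-1})$ past a later letter gives a factor $q^2\zeta(u,w_i)/\zeta(w_i,u)$. Now apply $S$ and sum over $j$.
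\end{proof}

\section{The ideals of $U$ and the subalgebra $H$}

In this section $P$ is a nonzero proper ideal of $U$. We show that $P$ meets $H$, and draw a consequence.

\begin{lemma}\label{lem:iso}
The following hold.
\begin{enumerate}
\item[\rm (i)] $P\cap U_{m,n}\neq0$ for some $m,n$.
\item[\rm (ii)] Let $\phi\in P\cap U_{m,n}$. For finitely many $\Theta_k\in\Lambda_m\otimes H\otimes\Lambda_n$ there is a nonzero $\delta\in\Lambda_m\otimes\Lambda_n$ such that each commutative product $\delta\phi\Theta_k$ lies in $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\rho(t)=\sum\rho_kt^k=\prod_i(1-w_it)/\prod_j(1-v_jt)$. By \eqref{C1}, conjugation by $\tG(t)$ acts on $U_{m,n}$ as multiplication by $\rho(q^{-1}t)/\rho(qt)$. Since $q$ is not a root of unity, each $\rho_k$ is a polynomial in the coefficients of this series, and the polynomial does not depend on $m,n$. So $P$ is stable under the operator that multiplies every $U_{m,n}$ by its own $\rho_k$.

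(i) The determinant $\Delta_{m',n'}=\det(\rho_{m'+1+i-j})_{0\leq i,j\leq n'}$ is the hook Schur function of a rectangle. It vanishes in $\Lambda_m\otimes\Lambda_n$ if and only if $m\leq m'$ and $n\leq n'$ \cite{BR}. Take a nonzero element of $P$, and a nonzero component $(m,n)$ with $m+n$ maximal. Multiply by $\Delta_{m',n'}$ for each other component $(m',n')$. Only the component $(m,n)$ survives.

(ii) The $\rho_k$ generate the fraction field of $\Lambda_m\otimes\Lambda_n$. Indeed, the coefficients of the denominator of $\rho$ solve a linear system with entries $\rho_k$ and determinant $\Delta_{m-1,n-1}\neq0$. Left multiplication by $\tG(t)$ acts on $U_{m,n}$ as multiplication by $\tG(t)\prod_i\alpha(w_it)$. The coefficients of this series generate $\Lambda_m\otimes H\otimes\Lambda_n$ over $\Lambda_m\otimes\Lambda_n$. Write the $\Theta_k$ in terms of them, and clear denominators with a polynomial $\delta$ in the $\rho_k$.
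\end{proof}

\begin{proposition}\label{prop:meet}
We have $P\cap H\neq0$.
\end{proposition}
\begin{proof}
Choose $0\neq\phi\in P\cap U_{m,n}$ with $m+n$ minimal, and suppose that $m+n>0$. Replacing $P$ by $\tau(P)$ if necessary, we may assume that $m>0$.

Let $\beta$ be the automorphism of $(\Lambda_m\otimes H\otimes\Lambda_n)[u]$ that fixes $u,\Lambda_m,\Lambda_n$ and sends $\tG(t)\mapsto\alpha(ut)\tG(t)$. Define
\begin{align*}
\Theta=\sum_k\Theta_ku^k&=\delta\,\phi\,\beta^{-1}(\phi)\prod_j(q^{-1}u-qv_j),\\
\Theta'=\sum_k\Theta'_ku^k&=q^{2m}\delta\,\phi\,\beta(\phi)\prod_j(qu-q^{-1}v_j),
\end{align*}
where $\delta$ is chosen by Lemma \ref{lem:iso}(ii) so that all $\Theta_k,\Theta'_k$ lie in $P$. For $r\in\N$ the ideal $P$ contains
\begin{align*}
y_r=\sum_ke_{r+k}\Theta_k-\sum_k\Theta'_ke_{r+k}.
\end{align*}
By Lemma \ref{lem:ann} and \eqref{C1} we have $y_r\in U_{m,n+1}+U_{m-1,n}$. Its first component is the symmetrization in $u,v_1,\ldots,v_n$ of
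\begin{align*}
q^{2m}u^r\beta(\Theta)\prod_j\zeta(v_j,u)-u^r\Theta'\prod_j\zeta(u,v_j),
\end{align*}
and this is zero. Its second component is a nonzero multiple of $\Res u^r\Xi\, h(u^{-1})$, where $\Xi=\Theta|_{w_m=u}\prod_{i<m}\zeta(w_i,u)^{-1}$.

No factor of $\Theta$ vanishes at $w_m=u$, because this substitution only renames a variable in $\delta,\phi$ and commutes with $\beta$. So $\Xi$ has a leading term $\gamma u^l$ with $\gamma\neq0$. The residue is $\gamma h_{r+l+1}$ plus terms with earlier $h_k$. The coefficients of $\Xi$ involve only finitely many $\tG_k$. Also $h_k+(q^k+q^{-k})\tG_k$ is a polynomial in $\tG_1,\ldots,\tG_{k-1}$. Hence $0\neq y_r\in P\cap U_{m-1,n}$ for large $r$. This contradicts the minimality of $m+n$.
\end{proof}

\begin{lemma}\label{lem:good}
There are a prime ideal $\mathfrak p$ of $H$, minimal over $P\cap H$, and a polynomial $\Gamma\in H[w]\setminus\mathfrak p[w]$ such that $\la f,\Gamma\Phi\ra$ and $\la e,\Gamma\Phi\ra$ lie in $P$ for all $\Phi\in H[w]$.
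\end{lemma}
\begin{proof}
Put $J=P\cap H$. Define homomorphisms $\beta_\pm:H\to H[w]$ by $\tG(t)\mapsto\alpha(wt)^{\pm1}\tG(t)$. For $c\in H$, \eqref{C1} gives $c\la f,\Phi\ra=\la f,\beta_+(c)\Phi\ra$ and $c\la e,\Phi\ra=\la e,\beta_-(c)\Phi\ra$. So it suffices to find a prime $\mathfrak p\supseteq J$ such that $\mathfrak p[w]$ contains neither $\beta_+(J)$ nor $\beta_-(J)$. We may then shrink $\mathfrak p$ to be minimal, and take $\Gamma=\beta_+(c)\beta_-(c')$ for suitable $c,c'\in J$.

Suppose there is no such prime. View a normalized series $\chi$ over an extension field as the character $\tG(t)\mapsto\chi(t)$ of $H$. If $\chi$ kills $J$, then so does one of $\chi(t)\alpha(wt)^{\pm1}$, where $w$ is a new indeterminate. Start with any $\chi$ that kills $J$, and iterate $2L$ times. Some sign occurs at least $L$ times. Keep $L$ indeterminates with this sign and set the others to zero. We find that $\chi(t)(\rho(q^{-1}t)/\rho(qt))^{\pm1}$ kills $J$ for every normalized polynomial $\rho$ of degree at most $L$. The coefficients of $t,\ldots,t^L$ in this series are arbitrary. Since $L$ is arbitrary, $J=0$. This contradicts Proposition \ref{prop:meet}.
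\end{proof}

\begin{definition}
Let $\mathcal A\subseteq U[[t]]$ be the span of the series $\la\omega,\Phi/\Psi\ra$, where $\omega$ is a word in $e,f$ and $\Phi,\Psi\in\F[t,w_1,w_2,\ldots]$ with $\Psi|_{t=0}=1$.
\end{definition}

\noindent The space $\mathcal A$ is a subalgebra. It is stable under rescaling $t$, and by \eqref{C1} it is stable under conjugation by $\tG(ct)$ for $c\in\F$.

\begin{lemma}\label{lem:den}
For finitely many $Y_k\in\mathcal A$ there is $D\in H[t]\setminus\mathfrak p[t]$ such that each $Y_kD$ is a polynomial modulo $P$.
\end{lemma}
\begin{proof}
Since $\mathfrak p$ is prime and $H$ is commutative, it suffices to treat one series $Y=\la\omega,\Phi/\Psi\ra$. Let $\omega$ have length $m$, and write $w=(w_1,\ldots,w_m)$. Let $\mathfrak a$ be the largest ideal of $H[w]$ that $\la\omega,\cdot\ra$ maps into $P$. It contains $P\cap H$.

By \eqref{C2}, \eqref{C3} two adjacent letters can be exchanged after multiplying by a linear form in their two variables. Moving the $j$th letter to the right end and using Lemma \ref{lem:good}, we get
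\begin{align*}
\Gamma(w_j)\prod_{k>j}(w_j-c_{jk}w_k)\in\mathfrak a\qquad(1\leq j\leq m)
\end{align*}
for some $c_{jk}\in\{1,q^2,q^{-2}\}$. Over the algebraic closure of the fraction field of $H/\mathfrak p$, these $m$ polynomials and $\Psi$ have finitely many common zeros $(t,w)$. So some $D_0\in H[t]\setminus\mathfrak p[t]$ lies in the ideal of $H[t,w]$ generated by $\Psi,\mathfrak a,\mathfrak p$.

Since $\mathfrak p$ is minimal over $P\cap H$, its elements become nilpotent modulo $P\cap H$ after localization at $\mathfrak p$. So some $D=cD_0^k$ with $c\in H\setminus\mathfrak p$ satisfies $D\in\Psi\Theta+\mathfrak a[t]$ with $\Theta\in H[t,w]$. Then $YD\equiv\la\omega,\Phi\Theta\ra$ modulo $P$.
\end{proof}

\section{Truncated lifts}

We recall some facts about a prime algebra $R$; see \cite{martindale,lorenz}. Its {\it extended centroid} is a field $C$, and $R$ lies in a prime $C$-algebra $RC$. Every bimodule map from a nonzero ideal of $R$ into $R$ is multiplication by an element of $C$. If $a_i,b_i\in RC$ satisfy $\sum a_irb_i=0$ for all $r\in R$, then $\sum a_i\otimes b_i=0$ in $RC\otimes_CRC$. If $R$ has a faithful irreducible module, then $C$ embeds in its endomorphism ring.

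\begin{proposition}\label{prop:trunc}
Let $P$ be a nonzero prime ideal of $U$, and let $C$ be the extended centroid of $R=U/P$. Then $U\to RC$ has a truncated lift over $C$.
\end{proposition}
\begin{proof}
Consider the sixteen series $T=X(q^{-1}t)Y(qt)$, where $X,Y$ are alternating series. By Lemma \ref{lem:cur} each alternating series lies in $\mathcal A\tG(t)$, so $Th\in\mathcal A$. Also $h\in\mathcal A$ by \eqref{C3}. Apply Lemma \ref{lem:den} to these seventeen series, and work over $R$. Then $hD$ is a nonzero element of
\begin{align*}
\mathfrak D=\{D'\in R[t]\;:\;TD'\in R[t]\text{ for all }T\}.
\end{align*}
By Lemma \ref{lem:move}, $\mathfrak D$ is an ideal of $R[t]$.

An element of least degree in $\mathfrak D$ is determined by its leading coefficient. These leading coefficients, together with $0$, form an ideal of $R$, and the other coefficients are given by bimodule maps on this ideal. So $\mathfrak D$ contains $r_0\delta(t)$ with $0\neq r_0\in R$ and $0\neq\delta\in C[t]$.

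Let $L$ bound the degrees of the polynomials $\delta Tr_0$. No positive power of $t$ is introduced in Lemma \ref{lem:move}, so $\delta Trr_0$ has degree at most $L$ for all $r\in R$. As $RC$ is prime, each $\delta T$ has degree at most $L$. By Lemma \ref{lem:move} again,
\begin{align*}
\delta(t)X(q^{-1}t)\,r\,\tG(qt)
\end{align*}
has degree at most $L$ for all $r\in R$. Hence $\delta(t)X(q^{-1}t)\otimes\tG(qt)$ is a polynomial over $RC\otimes_CRC$. Apply to the second factor a $C$-linear functional $\lambda$ with $\lambda(1)=1$. We find that $\delta(t)\lambda(\tG(qt))X(q^{-1}t)$ is a polynomial for all four $X$. Replace $t$ by $qt$ and divide the scalar factor by its lowest term to obtain $z(t)$.
\end{proof}

\begin{corollary}\label{cor:jac}
Every prime ideal of $U$ is an intersection of primitive ideals.
\end{corollary}
\begin{proof}
Let $P$ be prime. The algebra $R=U/P$ has countable dimension and $\F$ is uncountable, so its Jacobson radical is nil \cite{amitsur}. If $P\neq0$, then $RC$ is Noetherian by Proposition \ref{prop:trunc} and Lemma \ref{lem:UN}(i). A nil subring of a Noetherian ring is nilpotent \cite{lanski}, so the radical is zero. If $P=0$, then the radical is zero by Proposition \ref{prop:meet}, because $H$ is a domain.
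\end{proof}

\begin{definition}
A prime ideal $P$ of $U$ is {\it rational} whenever $U/P$ has extended centroid $\F$. It is {\it locally closed} whenever it differs from the intersection of the primes that properly contain it. It is {\it truncated} whenever $U\to U/P$ has a truncated lift over $\F$.
\end{definition}

\begin{corollary}\label{cor:chain}
For a nonzero prime ideal of $U$,
\begin{center}
locally closed $\Rightarrow$ primitive $\Rightarrow$ rational $\Rightarrow$ truncated.
\end{center}
\end{corollary}
\begin{proof}
The first implication follows from Corollary \ref{cor:jac}, and the last from Proposition \ref{prop:trunc}. The endomorphism ring of an irreducible $U$-module is a division algebra of countable dimension, so it equals $\F$. This gives the second implication.
\end{proof}

\noindent Let $P$ be truncated. The series $z\in\F[[t]]$ that make all four $zX$ polynomial modulo $P$ form an $\F[t]$-module. This module embeds in $\F[t]$ by $z\mapsto z\lambda(\tG)$, with $\lambda$ as above. So it has a unique normalized generator. We call the corresponding lift the {\it reduced lift} of $P$. The {\it width} of $P$ is the least $N$ such that the reduced lift factors through $\cU_N$.

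\section{Weight modules}

Fix $N\in\N$ and put $n=\lfloor N/2\rfloor$. Fix a normalized $p\in\F[t]$ of degree at most $N$. Fix $a\in\F$, nonzero exactly when $N$ is odd.

\begin{definition}
Let $\cB=\cB(N,p,a)$ be the quotient of $\cU_N$ by the relations $Z^\vee(t)=p(t)$ and $\cW_{-n}=a$. Let $g(t)=\sum_{k=0}^ng_kt^k$ be the image of $\tcG(t)$, and put $g^*(w)=w^ng(w^{-1})$.
\end{definition}

\noindent In $\cB$ the series $z(t)$ has scalar coefficients. So $U\to\cB$ is surjective, and the image $\bar H$ of $H$ is generated by $g_1,\ldots,g_n$. The image of $\cW_{n+1}$ is a scalar $b$: it is $0$ for even $N$, and is given by Lemma \ref{lem:UN}(iii) for odd $N$.

\begin{lemma}\label{lem:B}
In $\cB$ we have $h(t)=p(t)g(q^{-1}t)^{-1}g(qt)^{-1}$ and
\begin{align}\label{eq:supp}
\la f,w^rg^*(qw)\ra=\delta_{r,0}\,a,\qquad \la e,w^rg^*(q^{-1}w)\ra=\delta_{r,0}\,b\qquad(r\in\N).
\end{align}
For $y\in\cB$, the bimodule $\bar Hy\bar H$ is finitely generated on each side.
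\end{lemma}
\begin{proof}
The formula for $h$ holds since $g=z\tG$ and $p(t)=z(q^{-1}t)z(qt)$. The series $\cW^-(t)=f(qt)g(t)=g(t)f(q^{-1}t)$ is a polynomial of degree at most $n$. Its coefficient of $t^{n+r}$ gives the first part of \eqref{eq:supp}. It also follows that the bimodule $\sum f_r\bar H=\sum\bar Hf_r$ is finitely generated on each side. The same arguments apply to $e$. The last assertion follows because $e_0,f_0$ generate $\cB$ and $\bar H$ is Noetherian.
\end{proof}

\noindent Let $\K\supseteq\F$ be an algebraically closed field. A {\it weight module} is a $\cB\otimes\K$-module $M$ on which $\bar H\otimes\K$ acts locally finitely. It is the direct sum of the generalized eigenspaces $M_\chi$, where $\chi\in\K[t]$ is the eigenvalue of $g(t)$. We call $\chi$ a {\it weight} whenever $M_\chi\neq0$. An {\it eigenvector} is a nonzero common eigenvector for $\bar H$. For a normalized polynomial $\chi=\prod(1-x_jt)$ with all $x_j\neq0$, we call the $x_j$ the {\it points} of $\chi$, counted with multiplicity. Put
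\begin{align*}
h_\chi(t)=\frac{p(t)}{\chi(q^{-1}t)\chi(qt)}.
\end{align*}

Let $v\in M_\chi$. By \eqref{eq:supp} the map $\Phi\mapsto\la f,\Phi\ra v$ kills an ideal of finite codimension in $\K[w]$. So it is uniquely a finite sum of maps $\Phi\mapsto\la f^c,\Phi\ra v$ with $c\in\K$, where the summand for $c$ kills a power of $(w-c)$. This defines operators $f^c_r$ on $M$, and likewise $e^c_r$. We write $e^cv=0$ whenever $e^c_rv=0$ for all $r$. A word in these letters can be paired with any rational function that is regular at the corresponding point.

\begin{lemma}\label{lem:comp}
Let $M$ be a weight module and let $c,c'\in\K$ be nonzero.
\begin{enumerate}
\item[\rm (i)] The operators $f^c_r$ vanish on $M_\chi$ unless $qc$ is a point of $\chi$, and then they replace this point by $q^{-1}c$. The same holds for $e^c_r$, with $qc$ and $q^{-1}c$ exchanged. The operators $f^0_r,e^0_r$ preserve $M_\chi$.
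\item[\rm (ii)] The relations \eqref{C1}, \eqref{C2} hold point by point, and
\begin{align}\label{eq:loc}
e^c_rf^{c'}_s-q^2f^{c'}_se^c_r=\delta_{c,c'}(q-q^{-1})\Res_{u=c}u^{r+s}h(u^{-1}).
\end{align}
\item[\rm (iii)] We have $\la f^c,g^*(qw)\Phi\ra=0$ and $\la e^c,g^*(q^{-1}w)\Phi\ra=0$ for all $\Phi$. Also $g_nf^c_r=q^{-2}f^c_rg_n$ and $g_ne^c_r=q^2e^c_rg_n$.
\item[\rm (iv)] If $\deg\chi=n$, then on $M_\chi$ we have $f^0_r=\delta_{r,0}\,ag_n^{-1}$ and $e^0_r=\delta_{r,0}\,bg_n^{-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Decompose \eqref{C1}--\eqref{C3} and \eqref{eq:supp} according to their supports. By \eqref{C1}, $f^c$ multiplies the weight by $\alpha(ct)$ and $e^c$ divides it by $\alpha(ct)$. For \eqref{eq:loc}, note that $h_{r+s+1}$ is the sum of the residues of $u^{r+s}h(u^{-1})$ at the points of $\K$. For (iii), note that $w$ is invertible at $c$. The relations with $g_n$ come from clearing the denominator in \eqref{C1} and comparing coefficients of $t^{n+1}$. For (iv), note that $g^*$ is invertible at $w=0$.
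\end{proof}

\begin{lemma}\label{lem:push}
Let $v$ be an eigenvector of weight $\chi$, and let $c\neq0$ and $m\geq1$. Assume that $e^cv=0$ and that $h_\chi(u^{-1})$ has a pole of order at least $m$ at $u=c$. Then the span of the vectors $f^c_{r_1}\cdots f^c_{r_m}v$ contains an eigenvector.
\end{lemma}
\begin{proof}
The span has finite dimension and is $\bar H$-stable, so we need only show that it is nonzero. Carry out the calculation of Lemma \ref{lem:ann} a total of $m$ times, using \eqref{eq:loc}. This is legitimate because $\zeta(u,w)/\zeta(w,u)$ is regular at $(c,c)$. We find that $\la(e^c)^m,\Psi\ra(f^c_0)^mv$ is a nonzero multiple of
\begin{align*}
\Res_{u_1=c}\cdots\Res_{u_m=c}\;\Psi(u)\,S(1)\prod_{i<j}\frac{u_i-u_j}{q^{-1}u_i-qu_j}\prod_ih_\chi(u_i^{-1})\;v.
\end{align*}
Here $S(1)$ is a nonzero scalar, and the denominators $q^{-1}u_i-qu_j$ are units at $(c,\ldots,c)$. The product $\prod_{i<j}(u_i-u_j)$ contains the monomial $\pm\prod_i(u_i-c)^{i-1}$, so it is not in the ideal generated by the $(u_i-c)^m$. Hence the residue is nonzero for some polynomial $\Psi$.
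\end{proof}

\begin{lemma}\label{lem:free}
Let $v$ be an eigenvector of weight $\chi$. Assume that the points of $\chi$ outside $\F$ are algebraically independent over $\F$. Let $c\notin\F$ and put $\kappa=(q-q^{-1})\Res_{u=c}h_\chi(u^{-1})$.
\begin{enumerate}
\item[\rm (i)] If $qc$ is a point of $\chi$, then $f^c_rv=c^rf^c_0v$ is an eigenvector and $e^c_0f^c_0v=\kappa v$.
\item[\rm (ii)] If $q^{-1}c$ is a point of $\chi$, then $e^c_rv=c^re^c_0v$ is an eigenvector and $f^c_0e^c_0v=-q^{-2}\kappa v$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each case just one of $qc,q^{-1}c$ is a point, and it is simple. Since the zeros of $p$ lie in $\F$, the pole at $c$ is simple and $\kappa\neq0$. Now use Lemma \ref{lem:comp}(i)--(iii).
\end{proof}

\noindent For normalized $\eta,\eta'\in\F[t]$, write $\eta'\leq\eta$ whenever $\eta'$ is obtained by multiplying the points of $\eta$ by scalars in $\{1,q^{-2},q^{-4},\ldots\}$. This is a partial order, as one sees from the product of the points.

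\begin{definition}
Let $\eta\in\F[t]$ be normalized of degree $n-d$, where $0\leq d\leq n$. Let $\xi_1,\ldots,\xi_d\in\K$ be algebraically independent over $\F$. A {\it top vector of type $\eta$} in a weight module is an eigenvector $v$ of weight $\eta(t)\prod_j(1-\xi_jt)$ such that $e^cv=0$ for all nonzero $c\in\F$.
\end{definition}

\begin{proposition}\label{prop:top}
Let the weight module $M$ be generated by a top vector $v$ of type $\eta$.
\begin{enumerate}
\item[\rm (i)] The weight space containing $v$ is $\K v$. Every weight of $M$ has the form
\begin{align}\label{eq:wt}
\eta'(t)\prod_{j=1}^d(1-q^{2l_j}\xi_jt),\qquad l_j\in\mathbb Z,
\end{align}
with $\eta'\leq\eta$.
\item[\rm (ii)] The module $M$ has a unique irreducible quotient. Its annihilator in $U$ is a prime ideal $P_\cB(\eta)$ that depends only on $\cB$ and $\eta$.
\item[\rm (iii)] The polynomial $\eta(qt)$ divides $p(t)$.
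\item[\rm (iv)] If only finitely many $\eta'$ occur in {\rm (i)}, then $h_\eta$ is dominant.
\end{enumerate}
\end{proposition}
\begin{proof}
(i), (ii) Let $y\in U$. By Lemma \ref{lem:tri} and \eqref{C1}, $yv$ is a sum of terms in which letters $e^c$ act first and letters $f^c$ act afterwards. By Lemma \ref{lem:comp}(iii), (iv), the letters with $c=0$ contribute explicit scalars. Call the other letters {\it fixed} if $c\in\F$, and {\it free} otherwise. A free letter that acts nontrivially has $c\in q^{\mathbb Z}\xi_j$ for a unique $j$.

By \eqref{C2} a fixed $e^c$ can be moved to the right past the free $e^{c'}$, so the terms with a fixed $e^c$ vanish. Thus the weights have the stated form. A fixed $f^c$ strictly lowers $\eta'$, so only words in free letters can return to the weight of $v$.

By Lemma \ref{lem:free} and \eqref{C2}, \eqref{eq:loc}, free letters with different $j$ commute on eigenvectors up to explicit nonzero scalars. Collect the letters according to $j$. A nonempty word that returns to the weight of $v$ then contains an adjacent pair $e^cf^c$ or $f^ce^c$, and Lemma \ref{lem:free} replaces this pair by an explicit scalar. So the component of $yv$ in the weight space of $v$ is $\lambda(y)v$, where $\lambda(y)$ is a rational function of $\xi_1,\ldots,\xi_d$ that depends only on $y,\cB,\eta$.

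It follows that a submodule is proper if and only if it misses this weight. So there is a unique irreducible quotient, and its annihilator in $U$ is $\{y:\lambda(UyU)=0\}$. This ideal is prime because the quotient is an irreducible $U\otimes\K$-module.

(iii) Let $\chi$ be the weight of $v$, and let $0\neq c\in\F$. Apply \eqref{eq:loc} to $v$ and use Lemma \ref{lem:comp}(iii). We find that $\chi(q^{-1}t)h_\chi(t)=p(t)/\chi(qt)$ has no pole at $t=c^{-1}$.

(iv) Consider a $q^2$-orbit $c_i=q^{-2i}c_0$ of nonzero elements of $\F$. Let $\nu_i$ be the order of the pole of $h_\eta(u^{-1})$ at $c_i$, taken negative at a zero. Put $m_i=0$ for $i\ll0$ and $m_i=\max(0,\nu_i+m_{i-1})$.

Starting from $v$, apply $m_i$ letters $f^{c_i}$ for each $i$ in increasing order. Lemma \ref{lem:push} shows that each step can be done so as to give an eigenvector. Indeed $e^{c_i}$ kills the vector reached before step $i$, by \eqref{eq:loc}. Also each letter $f^c$ multiplies $h_\chi(u^{-1})$ by $(u-q^2c)/(u-q^{-2}c)$, so before step $i$ the pole at $c_i$ has order $\nu_i+m_{i-1}$.

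Each letter strictly lowers $\eta'$, so almost all $m_i$ are zero. Put $D(t)=\prod_i(1-c_it)^{m_i}$. Since $m_i-m_{i-1}\geq\nu_i$, the function $h_\eta(t)D(t)/D(q^{-2}t)$ has no pole at any $c_i^{-1}$. Do this for each of the finitely many orbits that contain a pole, and multiply the resulting polynomials $D$.
\end{proof}

\section{The prime ideals of $\cB$}

\begin{proposition}\label{prop:exh}
Let $P$ be a prime ideal of $U$ that contains the kernel of $U\to\cB$. Assume that the first generator of length $N$ is nonzero in $R=U/P$. Then $P=P_\cB(\eta)$ for some $\eta$ such that $h_\eta$ is dominant.
\end{proposition}
\begin{proof}
In this proof $\bar H$ denotes the image of $H$ in $R$. Let $d$ be its Krull dimension.

\medskip\noindent{\it Step 1: a faithful weight module.} Let $I$ consist of the $y\in R$ such that the right $\bar H$-module $y\bar H$ has support of dimension less than $d$. Clearly $I$ is a left ideal. An $\bar H$-bimodule that is finitely generated on each side has left and right supports of the same dimension. So $I$ is also a right ideal, by Lemma \ref{lem:B}. Since $R$ is Noetherian, some nonzero ideal of $\bar H$ kills $I$ on the right. As $R$ is prime, $I=0$.

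Thus $R$ embeds in the finite direct sum of the left modules $R\otimes_{\bar H}\bar H_{\mathfrak p}$, where $\mathfrak p$ ranges over the primes of dimension $d$. One summand is faithful, because $R$ is prime. For this $\mathfrak p$, choose a coefficient field $\K_0\supseteq\F$ in the Artinian local ring $\bar H_{\mathfrak p}$. Let $\K$ be its algebraic closure, and put
\begin{align*}
M=R\otimes_{\bar H}\bar H_{\mathfrak p}\otimes_{\K_0}\K.
\end{align*}
The algebra $\bar H\otimes\K$ maps onto the finite-dimensional local algebra $\bar H_{\mathfrak p}\otimes_{\K_0}\K$. So $M$ is a cyclic weight module, faithful over $R$. The points of the generating weight have transcendence degree $d$ over $\F$. By Lemma \ref{lem:comp}(i) the same holds for every weight, and all weights have the same degree.

\medskip\noindent{\it Step 2: the weights have degree $n$.} Suppose not. Each weight space is a module over one of the finitely many Artinian rings $\bar H_{\mathfrak p'}$ with $\mathfrak p'$ of dimension $d$, and $g_n\in\mathfrak p'$. So $g_n$ is nilpotent on $M$, and hence in $R$. If $N$ is even this is impossible, since $g_n$ is a nonzero normal element of a prime ring. If $N$ is odd, then \eqref{R2} at $t=0$ gives
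\begin{align*}
g_n^kA=q^{-2k}Ag_n^k+(1-q^{-2k})a\,g_n^{k-1}\qquad(k\geq1).
\end{align*}
So $g_n^k=0$ implies $g_n^{k-1}=0$, and again we have a contradiction.

\medskip\noindent{\it Step 3: the form of the weights.} Let $\chi$ be a weight. Let $x\notin\F$ be a point of $\chi$ such that no $q^{-2l}x$ with $l>0$ is a point. Apply Lemma \ref{lem:push} repeatedly with $m=1$. We find that replacing $x$ by $q^{-2l}x$ gives a weight for every $l\in\N$. So replacing $x$ by a new indeterminate gives a character of $\bar H$. Hence the other $n-1$ points have transcendence degree less than $d$, and $x$ is transcendental over them. In particular $x$ is the only point in its $q^2$-orbit, so the argument applies to every point outside $\F$.

Therefore the weights of $M$ have the form \eqref{eq:wt} with fixed algebraically independent $\xi_1,\ldots,\xi_d$ and with $\eta'\in\F[t]$. Different $\eta'$ give different primes of dimension $d$ in $\bar H$, so only finitely many $\eta'$ occur.

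\medskip\noindent{\it Step 4: an irreducible subquotient.} The module $M$ is Noetherian. Choose a submodule $M'$ maximal such that $L=M/M'$ is faithful over $R$. Since $R$ is prime, every nonzero submodule of $L$ is faithful over $R$.

Every nonzero submodule of $L$ contains a top vector. To see this, take an eigenvector in it with $\eta'$ maximal, and use Lemma \ref{lem:free} to make all $l_j=0$. Now choose a top vector $v\in L$ whose type $\eta$ is minimal. By Proposition \ref{prop:top}(i), each top vector in the submodule generated by $v$ is a multiple of $v$. So this submodule is irreducible, and $P=P_\cB(\eta)$. By Proposition \ref{prop:top}(iv), $h_\eta$ is dominant.
\end{proof}

\section{Tensor products}

We now construct the top vectors that we need. By \cite[Definition 3.1]{central}, the algebra $\cU_2$ is presented by the relations
\begin{gather*}
\cW_0\cW_1-\cW_1\cW_0=(1-q^{-2})(\tcG_1-\cG_1),\\
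\cG_1\cW_0=q^2\cW_0\cG_1,\qquad \tcG_1\cW_0=q^{-2}\cW_0\tcG_1,\\
\cG_1\cW_1=q^{-2}\cW_1\cG_1,\qquad \tcG_1\cW_1=q^{2}\cW_1\tcG_1.
\end{gather*}

\begin{definition}
Let $\pi=1+\pi_1t+\pi_2t^2\in\F[t]$ and $0\neq x\in\K$. Put $x_l=q^{-2l}x$. The {\it ladder} $V(\pi,x)$ has a $\K$-basis $\{v_l\}_{l\in\mathbb Z}$, with
\begin{align*}
\cW_0v_l&=v_{l+1},& \cW_1v_l&=-x_l\,\pi(q^{-1}x_l^{-1})\,v_{l-1},\\
\tcG_1v_l&=-x_lv_l,& \cG_1v_l&=-\pi_2x_l^{-1}v_l.
\end{align*}
Let $K$ denote the inverse of $\tcG_1$ on this space.
\end{definition}

\noindent Substituting into the above relations, we find that $V(\pi,x)$ is a $\cU_2$-module on which $Z^\vee=\pi$. Suppose that
\begin{align}\label{eq:fin}
\pi=(1-q^2ct)(1-q^{-2k}ct),\qquad x=qc,
\end{align}
with $0\neq c\in\F$ and $k\geq1$. Then $\cW_1$ kills $v_0$ and $v_{k+1}$. So $v_0,\ldots,v_k$ span a subquotient, which we call a {\it finite ladder}.

\begin{lemma}\label{lem:tensor}
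Let $V$ be a ladder or finite ladder with polynomial $\pi$, and let $M$ be a $\cB(N,p,a)\otimes\K$-module. Then $V\otimes_\K M$ is a module for $\cB(N+2,\pi p,a)$, with the action
\begin{align*}
\tcG&\mapsto\tcG\otimes\tcG+t\,\cW^-K^{-1}\otimes\cW^+,&
\cW^-&\mapsto\tcG K\otimes\cW^-+\cW^-\otimes\cG,\\
\cG&\mapsto\cG\otimes\cG+t\,\cW^+K\otimes\cW^-,&
\cW^+&\mapsto\cG K^{-1}\otimes\cW^++\cW^+\otimes\tcG.
\end{align*}
\end{lemma}
\begin{proof}
For a word $\omega$ in $x,y$, let $|\omega|$ be the number of $x$'s minus the number of $y$'s. By \cite{rosso}, deconcatenation of words gives an algebra homomorphism $U\to U\otimes U$, where the target has the product
\begin{align*}
(\omega_1\otimes\omega_2)(\omega_3\otimes\omega_4)=q^{2|\omega_2||\omega_3|}(\omega_1\star\omega_3)\otimes(\omega_2\star\omega_4)
\end{align*}
and $\star$ is the $q$-shuffle product. On $V$ we have $KA=q^2AK$ and $KB=q^{-2}BK$. So letting $\omega_1\otimes\omega_2$ act as $\omega_1K^{|\omega_2|}\otimes\omega_2$ makes $V\otimes M$ a $U$-module. Cutting the alternating words gives the displayed formulas for the alternating series of $U$.

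Now lift this action using the product of the series $z(t)$ for $V$ and for $M$. The formulas persist, and $Z^\vee=\pi p$ by Theorem \ref{thm:ter}. The generators of length greater than $N+2$ act as zero, and $\cW_{-n-1}$ acts as $\tcG_1K\otimes\cW_{-n}=a$.
\end{proof}

\begin{definition}\label{def:datum}
For a dominant $\psi$, write $\psi=\psi_+/\psi_-$ with coprime normalized polynomials $\psi_\pm$. Put $|\psi|=\deg\psi_++\deg\psi_-$. A {\it datum} is a triple $(\psi,N,a)$ such that $\psi$ is dominant, $N\geq|\psi|$, and $a\in\F$ is nonzero exactly when $N$ is odd. For a datum put
\begin{align*}
p(t)=\psi_+(t)\psi_-(q^2t),\qquad \eta(t)=\psi_-(qt),\qquad d=\lfloor N/2\rfloor-\deg\psi_-.
\end{align*}
Note that $h_\eta=\psi$, that $\deg p=|\psi|$, and that $d\geq0$.
\end{definition}

\begin{proposition}\label{prop:exist}
For each datum, $\cB(N,p,a)$ has a weight module $M$ that contains a top vector of type $\eta$ and satisfies the following.
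\begin{enumerate}
\item[\rm (i)] The weights of $M$ have the form \eqref{eq:wt} with finitely many $\eta'\leq\eta$, and the weight spaces have bounded dimension.
\item[\rm (ii)] The image of $U$ in ${\rm End}(M)$ has Gelfand--Kirillov dimension at most $2d$.
\end{enumerate}
\end{proposition}
\begin{proof}
By \eqref{eq:dom} we can write
\begin{align*}
\psi=r(t)\prod_{i=1}^s\frac{1-q^{-2k_i}c_it}{1-c_it}
\end{align*}
with $r$ a normalized polynomial and $k_i\geq1$. Cancelling a denominator against another numerator or against a factor of $r$ preserves this form. So we may assume that $\psi_-=\prod_i(1-c_it)$. Let $\pi_i$ be the polynomial \eqref{eq:fin} for $c_i,k_i$. Then $p=r\pi_1\cdots\pi_s$ and $\deg r\leq N-2s$. Factor $r=r_0r_1\cdots r_d$ into normalized polynomials with $\deg r_0\leq N-2n$ and all $\deg r_j\leq2$.

Let $\K$ be the algebraic closure of $\F(\xi_1,\ldots,\xi_d)$. Let $M_0=\K$, with $\cW_0=a$, $\cW_1=b$ and all longer generators zero. Here $b=0$ if $N$ is even, and $1-qabt=r_0$ if $N$ is odd. Then $M_0$ is a module for $\cB(N-2n,r_0,a)$.

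For $1\leq j\leq d$ we define $M_j$ as follows. The action on $V(r_j,\xi_j)\otimes M_{j-1}$ extends to the formal sums $\sum_{l\geq l_0}v_l\otimes m_l$ with $l_0$ arbitrary. Let $M_j$ be the part on which the coefficients of $\tcG(t)$ act locally finitely. It is a submodule by Lemma \ref{lem:B}. The action of $\tcG(t)$ is triangular with respect to $l$. On the $l$th layer its weights are those of $M_{j-1}$ times $1-q^{-2l}\xi_jt$. Different layers have disjoint sets of weights, so each weight space of a layer extends uniquely, term by term, to a weight space of $M_j$. Thus the weights of $M_d$ are the polynomials $\prod_j(1-q^{2l_j}\xi_jt)$, each with multiplicity one.

Finally, tensor with the $s$ finite ladders for $c_i,k_i$ to obtain $M$. Triangularity gives (i), and shows that $\eta(t)\prod_j(1-\xi_jt)$ is a weight. An eigenvector of this weight is a top vector, since no $\eta'>\eta$ occurs.

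On an infinite ladder, $K^{\pm1}$ and $\cU$ act through the quantum torus $T$ over $\F$ generated by $K^{\pm1},\cW_0^{\pm1}$. So the image of $U$ is a quotient of a subalgebra of a matrix algebra over $T^{\otimes d}$. This gives (ii).
\end{proof}

\section{The primitive ideals of $U$}

\begin{definition}
For a datum $(\psi,N,a)$ define $P(\psi,N,a)=P_\cB(\eta)$, where $\cB=\cB(N,p,a)$ and $p,\eta$ are from Definition \ref{def:datum}. This ideal exists by Proposition \ref{prop:exist}.
\end{definition}

\begin{lemma}\label{lem:P}
The following hold for $P=P(\psi,N,a)$.
\begin{enumerate}
\item[\rm (i)] $P$ is nonzero and locally closed, and $U/P$ is Noetherian.
\item[\rm (ii)] The lift through $\cB$ is the reduced lift of $P$. The width of $P$ is $N$, and the first generator of length $N$ is nonzero in $U/P$.
\item[\rm (iii)] $P$ determines the datum.
\item[\rm (iv)] $U/P$ has Gelfand--Kirillov dimension $2d$.
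\end{enumerate}
\end{lemma}
\begin{proof}
Let $L$ be the irreducible module of Proposition \ref{prop:top}(ii), obtained from the top vector $v$ in Proposition \ref{prop:exist}.

(i) The image of $H$ in $\cB$ is finitely generated, so $P\neq0$. The algebra $U/P$ is Noetherian by Lemma \ref{lem:UN}(i). The first generator of length $N$ is $a$ or $g_n$, so it acts invertibly on $L$. By Propositions \ref{prop:exh} and \ref{prop:top}(iii), all but finitely many primes of $U/P$ contain this generator. In a prime ring a finite intersection of nonzero ideals is nonzero. So $P$ is locally closed.

(ii) The given lift is the reduced lift multiplied by a normalized $\theta\in\F[t]$. For the reduced lift, $L$ is a weight module for an algebra $\cB(N-2\deg\theta,p',a')$, where $p(t)=p'(t)\theta(q^{-1}t)\theta(qt)$. So $\theta$ divides $\eta$, and $v$ is a top vector of type $\eta'=\eta/\theta$. By Proposition \ref{prop:top}(iii), $\psi(t)\eta'(q^{-1}t)=p'(t)/\eta'(qt)$ is a polynomial. But $\eta(q^{-1}t)$ is the reduced denominator of $\psi$, so $\theta=1$. The remaining assertions follow from the proof of (i).

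(iii) By (ii), $P$ determines $N,p,a$. The weight spaces of $L$ have bounded dimension. So an element of $H$ is nilpotent modulo $P$ if and only if it vanishes at every weight of $L$. Hence the irreducible components of the zero set of $P\cap H$ correspond to the polynomials $\eta'$ that occur in $L$. The component for $\eta'$ consists of its normalized multiples of degree at most $n$. So $P$ determines the greatest $\eta'$, which is $\eta$. Finally $\psi=h_\eta$.

(iv) Proposition \ref{prop:exist}(ii) gives the upper bound. For the lower bound, apply to $v$ the products of at most $k$ coefficients of $\cW^-(t)$, and take the $\K$-span. By \eqref{R2} this span is $\bar H$-stable. So it contains the result of applying to $v$ any product of at most $k$ operators $f_r$, and the weight components of these vectors. By Lemma \ref{lem:free} it has dimension at least $\binom{k+d}{d}$. Choose this many products $y_i$ such that the $y_iv$ are independent over $\K$.

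The eigenvalues of $g_1,\ldots,g_n$ on $v$ have transcendence degree $d$. So there are $\binom{k+d}{d}$ monomials $c_j$ of degree at most $k$ in the $g_i$ whose eigenvalues on $v$ are independent over $\F$. The $\binom{k+d}{d}^2$ products $y_ic_j$ are independent over $\F$, and each has at most $2k$ factors.
\end{proof}

\begin{lemma}\label{lem:all}
Let $P$ be a truncated prime ideal of width $N$. Assume that the first generator of length $N$ is nonzero under the reduced lift. Then $P=P(\psi,N,a)$ for some datum.
\end{lemma}
\begin{proof}
If $N$ is odd, then by Lemma \ref{lem:UN}(ii) the image $a$ of $\cW_{-n}$ is central in $U/P$. We apply the lemma only to rational $P$, and we assume this from now on. Then $a\in\F$. So for either parity the reduced lift factors through some $\cB=\cB(N,p,a)$.

By Proposition \ref{prop:exh}, $P=P_\cB(\eta)$ with $\psi=h_\eta$ dominant. By Proposition \ref{prop:top}(iii), $\psi_-(t)$ divides $\eta(q^{-1}t)$. So
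\begin{align*}
\eta(t)=\theta(t)\psi_-(qt),\qquad p(t)=\theta(q^{-1}t)\theta(qt)\psi_+(t)\psi_-(q^2t)
\end{align*}
for some normalized $\theta\in\F[t]$. Let $a'$ be $a$ divided by the leading coefficient of $\theta$. Since $\deg p\leq N$, the triple $(\psi,N-2\deg\theta,a')$ is a datum.

Take the module of Proposition \ref{prop:exist} for this datum, and multiply its lift by $\theta$. We get a weight module for $\cB$ with a top vector of type $\eta$. So $P=P(\psi,N-2\deg\theta,a')$ by Proposition \ref{prop:top}(ii). Comparing widths gives $\theta=1$.
\end{proof}

\noindent We emphasize that rationality of $P$ is part of the hypothesis of Lemma \ref{lem:all}. For instance, the kernel of the map from $U$ onto the commutative polynomial ring $\F[A,B]$ is truncated and is not rational.
\medskip

\noindent Let $s_0,s_1$ be the Coxeter generators of $\mathsf W$. Each element of $\mathsf W$ other than $1$ is determined by its length and the first letter of its reduced word. Let $w\in\mathsf W$, let $\psi$ be dominant, and let $a\in\F$ be nonzero exactly when $\ell(w)+\deg\psi$ is odd. Put $N=\ell(w)+|\psi|$ and define
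\begin{align*}
P_{w,\psi,a}=\begin{cases}
P(\psi,N,a)&\text{if $w=1$ or $w$ begins with $s_0$},\\
\sigma\bigl(P(\psi,N,a)\bigr)&\text{if $w$ begins with $s_1$}.
\end{cases}
\end{align*}

\begin{theorem}\label{thm:main}
The map $(w,\psi,a)\mapsto P_{w,\psi,a}$ is a bijection from the above triples onto the set of nonzero primitive ideals of $U$. The algebra $U/P_{w,\psi,a}$ is Noetherian, with Gelfand--Kirillov dimension
\begin{align*}
2\left\lfloor\frac{\ell(w)+\deg\psi}{2}\right\rfloor.
\end{align*}
\end{theorem}
\begin{proof}
Each $P_{w,\psi,a}$ is nonzero and locally closed by Lemma \ref{lem:P}(i), so it is primitive by Corollary \ref{cor:chain}. Conversely, let $P$ be a nonzero rational prime. By Corollary \ref{cor:chain} this covers every nonzero primitive ideal, and $P$ is truncated. Let $N$ be its width.

At least one generator of length $N$ is nonzero under the reduced lift. By Lemmas \ref{lem:P} and \ref{lem:all}, the first is nonzero if and only if $P=P(\psi,N,a)$ for some datum, and the datum is then unique. The map $\sigma$ permutes the alternating series and exchanges the first and second elements of each length. So the second generator is nonzero if and only if $\sigma(P)$ has this form.

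In a prime ring the product of two nonzero normal elements is nonzero. So by Lemma \ref{lem:UN}(ii), (iii), both generators are nonzero if and only if $\deg p=N$, that is, $|\psi|=N$. Hence the nonzero rational primes are listed without repetition by the $P(\psi,N,a)$ with $N\geq|\psi|$ and the $\sigma(P(\psi,N,a))$ with $N>|\psi|$. These are the ideals $P_{w,\psi,a}$.

The last assertion follows from Lemma \ref{lem:P}(i), (iv) and $N-2\deg\psi_-=\ell(w)+\deg\psi$.
\end{proof}

\begin{theorem}\label{thm:DM}
For a nonzero prime ideal $P$ of $U$ the following are equivalent:
\begin{enumerate}
\item[\rm (i)] $P$ is locally closed;
\item[\rm (ii)] $P$ is primitive;
\item[\rm (iii)] $P$ is rational.
\end{enumerate}
The zero ideal is primitive and is not locally closed.
\end{theorem}
\begin{proof}
Corollary \ref{cor:chain} gives (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii). The proof of Theorem \ref{thm:main} shows that a nonzero rational prime is some $P_{w,\psi,a}$, and so it is locally closed.

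Choose a normalized $\chi\in\F[[t]]$ such that $\chi(q^{-1}t)\chi(qt)$ is not a rational function. By Lemma \ref{lem:tri}, the $e_r$ and the coefficients of $\tG(t)-\chi(t)$ generate a proper left ideal. So some irreducible $U$-module contains an eigenvector for $\tG(t)$ with eigenvalue $\chi$. If this module were unfaithful, then a truncated lift would make both $z(t)\chi(t)$ and $z(q^{-1}t)z(qt)$ polynomials, contrary to the choice of $\chi$. Hence zero is primitive.

An element of $H\cap P(1,2n,0)$ vanishes at all normalized polynomials of degree at most $n$. So the intersection of the ideals $P(1,2n,0)$ meets $H$ in zero. By Proposition \ref{prop:meet} this intersection is zero.
\end{proof}

\begin{example}
The ideal $P(1,0,0)$ is generated by $A,B$. For $a\neq0$, the ideal $P(1-qabt,1,a)$ is generated by $A-a$ and $B-b$. For $c\in\F$, the ideal $P(1+ct,2,0)$ is generated by $AB-q^2BA-(q-q^{-1})c$. Its quotient is a quantum plane if $c=0$, and a quantum Weyl algebra otherwise.
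\end{example}

\begin{example}
The ideal $P_{w,\psi,a}$ has finite codimension if and only if $\ell(w)+\deg\psi\leq1$. So these triples classify all the finite-dimensional irreducible $U$-modules, including those of \cite{IT}.
\end{example}

\section{Directions for future research}

Theorem \ref{thm:main} describes the primitive spectrum as a set. It leaves the following questions.

\begin{problem}
Determine the inclusions among the ideals $P_{w,\psi,a}$, and more generally the Jacobson topology.
\end{problem}

\begin{problem}
Find the Goldie rank of $U/P_{w,\psi,a}$. We expect it to be the least value of $\prod_i(k_i+1)$ over the factorizations of $\psi$ in the proof of Proposition \ref{prop:exist}.
\end{problem}

\begin{problem}
Extend Theorem \ref{thm:main} to the other affine types.
\end{problem}

\section{Appendix: The relations among the root vectors}

Here we prove Lemma \ref{lem:cur}. Note that $f(t)=\la f,(1-wt)^{-1}\ra$, and similarly for $e$.
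\medskip

\noindent{\it Proof of \eqref{C1}.} Multiply \eqref{R2} on the right by $\tG(s)^{-1}\tG(t)^{-1}$. This gives
\begin{align*}
\tG(s)f(qt)\tG(s)^{-1}=f(qt)+(1-q^{-2})s\,\frac{f(qs)-f(qt)}{s-t}
=\Bigl\la f,\frac{\alpha(ws)}{1-qwt}\Bigr\ra.
\end{align*}
Compare coefficients in $t$ to get the relation for $f$. Apply $\tau$ to get the relation for $e$.
\medskip

\noindent{\it Proof of \eqref{C4}, \eqref{C5}.} By \eqref{C1} we have $\tG(t)e(qt)=e(q^{-1}t)\tG(t)$. This and its image under $\tau$ give \eqref{C4}. Replace $t$ by $qt$ in \eqref{R7} and use \eqref{C4} to get
\begin{align*}
G(t)\tG(q^2t)=1+q^2t\,f(qt)e(q^{-1}t)\tG(t)\tG(q^2t).
\end{align*}
This implies \eqref{C5}.
\medskip

\noindent{\it Proof of \eqref{C2}.} By \eqref{C1},
\begin{align*}
W^-(s)W^-(t)=\Bigl\la ff,\frac{(1-q^{-1}w_2s)(1-qw_1t)}{\prod_{i=1}^2(1-qw_is)(1-qw_it)}\Bigr\ra\tG(s)\tG(t).
\end{align*}
The left side is symmetric in $s,t$. The numerator minus its image under $s\leftrightarrow t$ is $(s-t)(qw_1-q^{-1}w_2)$. The coefficients of the reciprocal of the denominator are nonzero multiples of the products of two complete symmetric polynomials, and these span $\Lambda_2$. This gives the relation for $f$. Apply $\tau$ to get the relation for $e$.
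\medskip

\noindent{\it Proof of \eqref{C3}.} Attach the variable $v$ to $e$ and the variable $w$ to $f$. Put
\begin{align*}
\Pi&=(1-qws)(1-qwt)(1-q^{-1}vs)(1-q^{-1}vt),\\
\Phi&=(1-q^{-1}ws)(1-q^{-1}vt)/\Pi.
\end{align*}
After right multiplication by $\tG(s)^{-1}\tG(t)^{-1}$, the three terms $W^+(s)W^-(t)$, $W^-(t)W^+(s)$, $\{G,\tG\}$ of \eqref{R5} become
\begin{align*}
\la ef,\Phi\ra,\qquad
\Bigl\la fe,\frac{(1-qws)(1-qvt)}{\Pi}\Bigr\ra,\qquad
\frac{h(qs)-h(qt)}{s-t}+q^2\Bigl\la fe,\frac{1-vwst}{\Pi}\Bigr\ra.
\end{align*}
Since $(1-qws)(1-qvt)+(q^2-1)(1-vwst)=q^2\Pi\Phi$, the relation \eqref{R5} reads
\begin{align*}
\la ef,\Phi\ra-q^2\la fe,\Phi\ra=(1-q^{-2})\frac{h(qs)-h(qt)}{s-t}.
\end{align*}
At $v=w$ we have $\Phi=(1-qws)^{-1}(1-qwt)^{-1}$. So the right side is the image of $\Phi$ under the linear map $v^iw^j\mapsto(q-q^{-1})h_{i+j+1}$. The coefficient of $s^it^j$ in $\Phi$ is $q^{j-i}v^iw^j$ plus terms of lower degree in $v$. So these coefficients span $\F[v,w]$, and \eqref{C3} follows.

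\end{document}
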